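\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\newcommand{\op}{\mathrm{op}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Sharp Detection Boundaries in Degree Corrected ERGMs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the minimax boundary for detecting $s=n^b$ popular vertices of strength $A$ in a degree corrected Exponential Random Graph Model (ERGM), for every connected subgraph, every positive interaction parameter and every baseline parameter. Away from criticality we obtain the sharp constant for $b<1/2$ and the limiting minimax risk for $b>1/2$. On the phase coexistence curve this risk jumps to zero at an explicit value of $sA$. At the critical point the sharp constant persists for $b<1/6$, while for $b\ge 1/6$ the boundary is $sA\asymp n^{-1/3}$, again with an explicit limiting risk. This proves the sharp transition which Xu and Mukherjee predicted for the two star ERGM, and answers their question on general subgraphs.
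\end{abstract}

\maketitle

\section{Introduction}

ERGMs describe dependence between the edges of a network through subgraph counts, while the $\beta$-model describes unequal popularity of the vertices but keeps the edges independent. Xu and Mukherjee \cite{XM} combined the two, and asked when a small set of unusually popular vertices can be detected from one graph. For the $\beta$-model the answer is known with sharp constants \cite{MMS}, and parallels the theory of sparse Gaussian means \cite{Ing,DJ}. Related problems for Ising models are treated in \cite{MMY,BMR}. For degree corrected ERGMs, \cite{XM} gives upper bounds for all subgraphs, and lower bounds of matching polynomial order for the two star. In this paper we find the sharp boundary for all subgraphs.

\subsection{Degree corrected ERGM}
We identify a simple graph $G$ on $[n]$ with its adjacency matrix. Its degrees are $d_1,\dots,d_n$, their average is $\bar d$, and its edge density is $\hat p=N^{-1}\sum_{i<j}G_{ij}$, where $N=\binom n2$. Fix a connected simple graph $H$ with $\zeta\ge3$ vertices, $m$ edges and $T_H$ triangles, and put $w_H=\sum_{v\in V(H)}\deg(v)(\deg(v)-1)$. Counting ordered pairs of edges gives $6T_H\le w_H\le m(m-1)$. Let $N(H,G)$ be the number of injective homomorphisms from $H$ to $G$. For $\theta>0$ and $\bm\beta\in\R^n$ the model of \cite{XM} is
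\begin{equation}\label{model}
\P_{n,\theta,\bm\beta}(G)\propto\exp\Big\{\frac{\theta}{n^{\zeta-2}}N(H,G)+\sum_{i=1}^n\beta_id_i\Big\}.
\end{equation}

\subsection{Hypothesis testing problem for $\bm\beta$}
With $(\theta,\beta_0)$ known, we test $\bm\beta=\beta_0\one$ against
\[
\bm\beta\in\Xi(s,A):=\Big\{\beta_0\one+\bm\mu:\ |\mathrm{supp}\,\bm\mu|\ge s,\ \min_{i\in\mathrm{supp}\,\bm\mu}\mu_i\ge A\Big\}.
\]
Throughout, $s=\lceil n^b\rceil$ for a fixed $b\in(0,1)$, and $A=A_n>0$. The minimax risk is
\[
R_n:=\inf_{T}\Big\{\P_{n,\theta,\beta_0\one}(T=1)+\sup_{\bm\beta\in\Xi(s,A)}\P_{n,\theta,\bm\beta}(T=0)\Big\},
\]
where $T$ ranges over $\{0,1\}$-valued functions of $G$. Thus $R_n\to0$ means that an asymptotically powerful test exists, and $R_n\to1$ means that all tests are asymptotically powerless. Note that $R_n$ is nonincreasing in $A$.

\subsection{Main Results}

\subsubsection{General degree corrected ERGMs}
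Let $I(u)=u\log u+(1-u)\log(1-u)$, and let $\M\subset(0,1)$ be the set of global maximizers of
\[
\ell(u):=2\theta u^m+2\beta_0u-I(u).
\]
We have $u(1-u)\ell''(u)=\Gamma(u)-1$, where $\Gamma(u)=2\theta m(m-1)u^{m-1}(1-u)$ increases up to $p_c=(m-1)/m$ and then decreases. A maximizer with $\ell''=0$ also has $\ell'''=0$, so it equals $p_c$, and then $\ell$ is strictly concave. This gives the familiar partition of the parameter space (cf.\ \cite{RY}).

\begin{defn}
We split $(0,\infty)\times\R$ into three sets, and define $p_*$ on each.
\begin{itemize}
\item $\Theta_1$ (uniqueness): $\M=\{p_*\}$ and $\ell''(p_*)<0$.
\item $\Theta_2$ (coexistence): $\M=\{p_-,p_+\}$ with $p_-<p_c<p_+$ and $\ell''(p_\pm)<0$. Here $p_*:=p_-$.
\item $\Theta_3$ (criticality): the single point $2\theta=\frac{m^{m-1}}{(m-1)^m}$, $2\beta_0=\log(m-1)-\frac m{m-1}$. Here $\M=\{p_c\}$, $\ell''(p_c)=0$, and $p_*:=p_c$.
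\end{itemize}
\end{defn}

\begin{defn}
Put $\gamma(u)=\theta w_Hu^{m-1}(1-u)$, so that $\gamma\le\Gamma/2\le1/2$ on $\M$. Near $\M$ define
\begin{align*}
\sigma^2(u)&:=\frac{u(1-u)}{1-\gamma(u)},\\
\ell_1(u)&:=-\Big[\binom\zeta2-1\Big]\theta u^m-\frac{\gamma(u)+\log(1-\gamma(u))}2+3\theta^2T_H^2u^{2m-3}(1-u)^3.
\end{align*}
For $b<1/2$ set
\[
A_*:=\sqrt{\frac{2\rho(b)\log n}{\sigma^2(p_*)\,n}},\qquad
\rho(b):=\begin{cases}(1-\sqrt b)^2,&0<b\le1/4,\\ 1/2-b,&1/4<b<1/2.\end{cases}
\]
\end{defn}

We write $\Phi$ for the standard normal distribution function. Our first result treats the uniqueness regime.

\begin{thm}\label{T1}
Consider the model \eqref{model} with $(\theta,\beta_0)\in\Theta_1$.
\begin{enumerate}
\item[(a)] If $b<1/2$ and $\liminf A/A_*>1$, then $R_n\to0$.
\item[(b)] If $b<1/2$ and $\limsup A/A_*<1$, then $R_n\to1$.
\item[(c)] Suppose $sA\to y\in[0,\infty]$. If $b>1/2$, or if $b=1/2$ and $y\in\{0,\infty\}$, then
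\[
R_n\to2\Phi\Big(-y\big/\sqrt{2|\ell''(p_*)|}\Big).
\]
If $b=1/2$ and $0<y<\infty$, then $\liminf R_n>0$.
\end{enumerate}
\end{thm}

On the coexistence curve the null model selects the sparser phase. A signal which is strong enough moves the graph to the denser phase, and this makes the limiting risk discontinuous.

\begin{thm}\label{T2}
Consider the model \eqref{model} with $(\theta,\beta_0)\in\Theta_2$. Then
\[
y_*:=\frac{\ell_1(p_-)-\ell_1(p_+)}{p_+-p_-}>0,
\]
and the following hold.
\begin{enumerate}
\item[(a)] If $b<1/2$ and $\liminf A/A_*>1$, then $R_n\to0$.
\item[(b)] If $b<1/2$ and $\limsup A/A_*<1$, then $R_n\to1$.
\item[(c)] If $b\ge1/2$ and $sA\to y<y_*$, the conclusions of Theorem \ref{T1}(c) hold.
\item[(d)] If $b\ge1/2$ and $sA\to y\in(y_*,\infty]$, then $R_n\to0$.
\end{enumerate}
\end{thm}

At the critical point, differentiation gives
\[
\alpha_1:=-\ell_1'(p_c)=\Big[\binom\zeta2-1\Big]\frac m{2(m-1)}+\frac{3T_H^2}{4(m-1)^4},\qquad
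\alpha_4:=-\ell^{(4)}(p_c)=\frac{m^5}{(m-1)^2}.
\]

\begin{thm}\label{T3}
Consider the model \eqref{model} with $(\theta,\beta_0)\in\Theta_3$.
\begin{enumerate}
\item[(a)] If $b<1/6$ and $\liminf A/A_*>1$, then $R_n\to0$.
\item[(b)] If $b<1/6$ and $\limsup A/A_*<1$, then $R_n\to1$.
\item[(c)] If $b\ge1/6$ and $n^{1/3}sA\to y\in[0,\infty]$, then $R_n\to2\Phi\big(-y\,(144\alpha_1^2\alpha_4)^{-1/6}\big)$.
\end{enumerate}
\end{thm}

\subsubsection{Degree corrected two star ERGM}
The lower bounds of \cite{XM} concern a spin version of the two star model. With $k_i=2d_i-(n-1)$, it has p.m.f.\ proportional to
\begin{equation}\label{spin}
\exp\Big\{\frac{\theta}{2(n-1)}\sum_{i=1}^nk_i^2+\frac12\sum_{i=1}^n\beta_ik_i\Big\}.
\end{equation}
Let $t$ be a root of $t=\tanh(2\theta t+\beta_0)$ of largest absolute value. In the next theorem, $A_*$ and $|\ell''(p_*)|$ stand for
\[
A_*=\sqrt{8\rho(b)\Big(\frac1{1-t^2}-\theta\Big)\frac{\log n}n},\qquad |\ell''(p_*)|=4\Big(\frac1{1-t^2}-2\theta\Big).
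\]

\begin{thm}\label{T4}
Consider the model \eqref{spin}.
\begin{enumerate}
\item[(i)] If $\beta_0\ne0$ or $\theta<1/2$, all conclusions of Theorem \ref{T1} hold.
\item[(ii)] If $\beta_0=0$, $\theta>1/2$ and $nsA\to\infty$, the conclusions of Theorem \ref{T1} hold with two changes. The limit in (b) is $1/2$, and the limit in (c) is
\[
\inf_{u\in\R}\Big\{\tfrac12\Phi(-u)+\Phi\Big(u-y\sqrt{2/|\ell''(p_*)|}\Big)\Big\}.
\]
\item[(iii)] If $(\theta,\beta_0)=(1/2,0)$ and $\sqrt n\,sA\to y<\infty$, then $R_n\to\int\min(g_0,g_y)$, where $g_y$ is the density proportional to $e^{yu/2-u^2/2-u^4/24}$. If $\sqrt n\,sA\to\infty$, then $R_n\to0$.
\end{enumerate}
\end{thm}

The model \eqref{spin} is obtained from \eqref{model} with $H=K_{1,2}$ by a reparametrization and a shift of order $1/n$ in the parameters. At $\beta_0=0$ the shift makes the null exactly invariant under complementation. Theorem \ref{T3} shows that the critical boundary $sA\asymp n^{-1/2}$ of \cite{XM} depends on this shift. In \eqref{model} the exponent is $1/3$ for every $H$, and criticality brings no gain in rate when $b<1/6$.

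\subsection{Main Contributions and Future Scope}
In \cite[Section 1.4]{XM} the authors predicted a sharp constant for \eqref{spin} when $b<1/2$ away from criticality, and asked for the optimal rates for general $H$, both at and away from criticality. Theorem \ref{T4} identifies that constant, and Theorems \ref{T1}--\ref{T3} give the rates together with their constants.

The obstacle named in \cite{XM} is the lack of tight correlation bounds. We avoid them in two steps. First we condition on a noisy copy of $\hat p$, which removes the only direction in which the model can be critical. Then we use the symmetry between two vertices to recover the joint Laplace transform of the centered degrees from the single quantity $\mathrm{Var}(d_1-d_2)$. A relative error of order $n^{-1/2}$ in this variance, up to logarithms, is enough.

Several ingredients come from earlier work. Gaussian auxiliary variables are used for the two star in \cite{MX,XM}, and \cite{MX} shows that its degree contrasts are asymptotically Gaussian in all regimes. Conditioning on the edge count is studied in \cite{FLSW}, and central limit theorems for edge counts and degrees in the noncritical case are in \cite{W}. The analysis of a row given the rest of the graph appears in \cite{BNN,LSSX,MZ}. The function $\rho$ and the truncated second moment method go back to Ingster \cite{Ing}. The critical null fluctuations of $\hat p$ on the scale $n^{-2/3}$ were found by Liu, Shao, Shi and Xu \cite{LSSX} for the triangle, and by Miao and Zhao \cite{MZ} in general. The function $\ell_1$ is the finite size correction of \cite{MZ}. We derive it again because we need it conditionally, and also on the coexistence curve.

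Some questions remain. We do not find the limit of $R_n$ when $A\sim A_*$, when $sA\to y_*$, or when $b=1/2$ and $0<y<\infty$ away from criticality. For $1/4<b<1/2$ our test uses an empirical exponential moment of the degrees, and we do not analyze the higher criticism test suggested in \cite{XM}. Unknown parameters and negative $\theta$ are not treated.

\subsection{Outline}
Section \ref{S2} introduces the auxiliary variable and proves part (a) of Theorems \ref{T1}--\ref{T3}. Section \ref{S3} proves the remaining parts and Theorem \ref{T4}. Both rely on three lemmas whose proofs are in Section \ref{S4}. The letters $c,C$ denote positive constants free of $n$, and $n$ is always large.

\section{Proof of part (a) of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S2}

\subsection{The auxiliary variable}
To include \eqref{spin}, we allow the null parameters in \eqref{model} to be $\theta+\frac{\theta'}{n-1}$ and $\beta_0+\frac{\beta'}{n-1}$ for fixed $\theta',\beta'$. In that case $\ell_1(u)$ is replaced by $\ell_1(u)+\theta'u^m+\beta'u$. Nonzero $\theta',\beta'$ are needed only in Section \ref{S34}. Write $\P_h$ for the model in which $h\in\R^n$ is added to the null value of $\bm\beta$.

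Given $G$, let $\phi\sim\mathcal N(\hat p,1/N)$. The conditional law of $G$ given $\phi$ is
\[
\P_h^\phi(G)\propto\P_h(G)\,e^{-N(\hat p-\phi)^2/2}.
\]
Let $J$ be a union of small disjoint closed intervals centered at the points of $\M$. Since $\ell'=0$ and $\ell''\le0$ on $\M$, the equation
\[
p-\ell'(p)=\phi
\]
defines a smooth function $p=p(\phi)$ on $J$ which fixes $\M$, with $p'=1/(1-\ell''(p))$. We take $J$ so small that $\ell''(p)\le1/2$ and $\gamma(p)\le2/3$. The following lemmas hold for a sufficiently small fixed $J$, uniformly in $\phi\in J$.

\begin{lem}\label{loc}
If $\|h\|_\infty\to0$, then $\mathrm{dist}(\phi,\M)\to0$ in $\P_h$-probability.
\end{lem}

\begin{lem}\label{deg}
Suppose $\|h\|_\infty\le\delta$, where $n^{-1/2}\le\delta\le n^{-1/2}\log n$. Under $\P_h^\phi$, for all $i,j$,
\begin{enumerate}
\item[(a)] $\|d_i/n-p\|_{L^r}\le C_r\delta$ for every $r\ge1$;
\item[(b)] $\E_h^\phi(d_i-d_j)=n\sigma^2(p)(h_i-h_j)\big(1+O(\sqrt n\,\delta^2)\big)$.
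\end{enumerate}
\end{lem}

\begin{lem}\label{den}
Put $\Lambda_n(\phi)=N[\ell(p)-\frac12(p-\phi)^2]+n\ell_1(p)$.
\begin{enumerate}
\item[(a)] Uniformly for bounded $y$, the density $f$ of $\phi$ under $\P_{(y/n)\one}$ satisfies
\[
(\log f)'=\Lambda_n'+nyp'+O(\sqrt n).
\]
\item[(b)] In $\Theta_2$ with $\theta'=\beta'=0$, the null density $f_0$ of $\phi$ satisfies
\[
\log f_0(p_-)-\log f_0(p_+)=n[\ell_1(p_-)-\ell_1(p_+)]+o(n).
\]
\end{enumerate}
\end{lem}

Lemma \ref{deg}(b) determines the Laplace transform of the degrees. Set
\[
Z_i=\frac{d_i-\bar d}{\sigma(p)\sqrt n},\qquad \nu_i=\sigma(p)\sqrt n\,h_i,
\]
and let a bar denote the average of a vector. If $x\in\R^n$ and $\|x\|_\infty,\|\nu\|_\infty\le K=O(\sqrt{\log n})$, then
\begin{equation}\label{lap}
\log\E_h^\phi e^{\langle x,Z\rangle}=\langle x,\nu-\bar\nu\one\rangle+\tfrac12\|x-\bar x\one\|_2^2+O\big(n^{-1/2}(K+K^3)\|x\|_1\big).
\end{equation}
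Indeed, tilting by $e^{u\langle x,Z\rangle}$ replaces $\nu$ by $\nu+u(x-\bar x\one)$, and $\langle x,Z\rangle=\frac1n\sum_{i<j}(x_i-x_j)(Z_i-Z_j)$. So the left side of \eqref{lap} equals
\[
\int_0^1\frac1n\sum_{i<j}(x_i-x_j)\big[\nu_i-\nu_j+u(x_i-x_j)\big]\Big(1+O\Big(\frac{1+K^2}{\sqrt n}\Big)\Big)du,
\]
which gives \eqref{lap}.

\subsection{Empirical exponential moments}
The covariance bound that follows from \eqref{lap} is too weak for Chebyshev's inequality. The next lemma uses products over many vertices instead. Put $\epsilon_n=n^{-1/2}\log^2n$.

\begin{lem}\label{lln}
Suppose $|\mathrm{supp}\,\nu|\le\sqrt n$ and $\|\nu\|_\infty,|\lambda|=O(\sqrt{\log n})$. Let $W_i=e^{\lambda(Z_i-\nu_i)-\lambda^2/2}$. For every nonempty $S\subset[n]$ and fixed $\vartheta\in(0,1]$,
\[
\E_h^\phi\Big|\frac1{|S|}\sum_{i\in S}W_i-1\Big|\le C\chi,\qquad
\chi:=\epsilon_n+\Big(\frac{e^{(1+\vartheta)\lambda^2/2}}{|S|}\Big)^{\vartheta/(1+\vartheta)}.
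\]
\end{lem}

\begin{proof}
By \eqref{lap}, for all $i$ and all $S'\subset[n]$,
\[
\E\prod_{i\in S'}W_i\le e^{C\epsilon_n|S'|},\qquad \E W_i=1+O(\epsilon_n),\qquad \E W_i^{1+\vartheta}\le Ce^{\vartheta(1+\vartheta)\lambda^2/2}.
\]
Let $\alpha=(2\chi|S|)^{-1}\le1/2$ and $Y_i=\alpha(W_i-1)\ge-1/2$. Expanding the product $\prod_{S}(1-\alpha+\alpha W_i)$ gives
\[
\E\prod_{S}(1+Y_i)\le(1-\alpha+\alpha e^{C\epsilon_n})^{|S|}\le C.
\]
The other two estimates give $|\E\sum_SY_i|\le C$ and $\E\sum_S|Y_i|^{1+\vartheta}\le C$. Since $u\le\log(1+u)+C|u|^{1+\vartheta}$ for $u\ge-1/2$, we have
\[
\Big(\sum_SY_i\Big)_+\le\prod_S(1+Y_i)+C\sum_S|Y_i|^{1+\vartheta}.
\]
Hence $\E|\sum_SY_i|\le C$, which is the claim.
\end{proof}

\subsection{Proof of part (a)}\label{S23}
We use the two general upper bounds of \cite[Section 1.3.1]{XM}, which apply to \eqref{spin} as well \cite[Section 2.3]{XM}.
\begin{enumerate}
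\item[(S)] If $s'\to\infty$ and $s'A\to\infty$, the conditionally centered sum test is asymptotically powerful against $\Xi(s',A)$.
\item[(M)] For some constant $K_0$, the conditionally centered maximum test is asymptotically powerful against $\Xi(1,K_0\sqrt{\log n/n})$.
\end{enumerate}
Let $\hat Z_i=(d_i-\bar d)/(\sigma(\hat p)\sqrt n)$. Our test rejects if (S) with $s'=\lceil\sqrt n\rceil$ rejects, if (M) rejects, if $\hat p$ lies outside the interval of $J$ containing $p_*$, or if
\begin{equation}\label{test}
\begin{cases}
\max_i\hat Z_i>\sqrt{2\log n}+1,&\text{when }b\le1/4,\\[2pt]
\frac1n\sum_ie^{\lambda\hat Z_i-\lambda^2/2}>1+n^{-b}\log n\ \text{ with }\lambda=\sqrt{2\rho(b)\log n},&\text{when }b>1/4.
\end{cases}
\end{equation}

Under the null $\hat p\to p_*$ in probability. In $\Theta_1\cup\Theta_3$ this is Lemma \ref{loc}, and in $\Theta_2$ it is shown in Section \ref{S33}, independently of the present argument. By (S) and (M), the only alternatives left have a support $S$ with $s\le|S|\le\sqrt n$, and $A\le\mu_i\le K_0\sqrt{\log n/n}$ on $S$. By Lemma \ref{loc} and the rule involving $\hat p$, it suffices to study \eqref{test} under $\P_0^\phi$ and $\P_\mu^\phi$, for $\phi$ near $p_*$. For such $\phi$ there is a fixed $r>\rho(b)$ with $\nu_i\ge\sqrt{2r\log n}$ on $S$.

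By \eqref{lap} and a Chernoff bound, $\max_i|Z_i|=O_P(\sqrt{\log n})$. By Lemma \ref{deg}(a), $\hat p-p=O_P(\sqrt{\log n/n})$. So replacing $\hat Z$ by $Z$ changes each statistic in \eqref{test} by a factor $1+O_P(\epsilon_n)$. This is negligible, as $\epsilon_n\ll n^{-b}$.

\emph{The case $b\le1/4$.} Under the null, \eqref{lap} gives $\P_0^\phi(\max_iZ_i>\sqrt{2\log n}+\frac12)\to0$. Under the alternative, take $0<l<l'<b$, $\lambda=\sqrt{2l\log n}$ and $\lambda'=\sqrt{2l'\log n}$. With $M=\max_S(Z_i-\nu_i)$,
\[
\sum_Se^{\lambda'(Z_i-\nu_i)}\le e^{(\lambda'-\lambda)M}\sum_Se^{\lambda(Z_i-\nu_i)}.
\]
By Lemma \ref{lln} with small $\vartheta$, the two sums are $|S|e^{\lambda'^2/2}(1+o_P(1))$ and $|S|e^{\lambda^2/2}(1+o_P(1))$. Thus $M\ge(\lambda+\lambda')/2-o_P(1)$, and so $\max_iZ_i\ge(\sqrt r+\sqrt l)\sqrt{2\log n}$ with probability tending to $1$. Since $\sqrt r+\sqrt b>1$, it is enough to take $l$ close to $b$.

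\emph{The case $1/4<b<1/2$.} Write $\rho=1/2-b<b$. The statistic equals
\[
\frac1n\sum_{i=1}^nW_i+\frac1n\sum_{i\in S}(e^{\lambda\nu_i}-1)W_i.
\]
By Lemma \ref{lln} with $\vartheta=1$, the first term is $1+O_P(n^{-b})$ under both hypotheses. The second term vanishes under the null. Under the alternative it is at least $n^{b-1+2\sqrt{\rho r}}(1-o_P(1))$, by Lemma \ref{lln} with small $\vartheta$. The exponent exceeds $b-1+2\rho=-b$, which completes the proof. \qed

\section{Proof of the remaining parts, and of Theorem \ref{T4}}\label{S3}

The statements with $y=\infty$ follow from (S) away from criticality. At criticality they follow from those with $y<\infty$, by monotonicity in $A$. In all other cases $sA=O(1)$ and $A=O(\sqrt{\log n/n})$, which we now assume. Put
\[
e_n:=\sqrt n\,sA^2(1+nA^2).
\]
Then $e_n\to0$, unless $b=1/2$ and $sA\to y\in(0,\infty)$. We call this the \emph{exceptional case}; in it $e_n=O(1)$.

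Let $\Q$ be the average of $\P_{A\one_S}$ over all $S\subset[n]$ of size $s$, and let $\bar\P=\P_{(sA/n)\one}$ be the homogeneous model with the same total signal. We have
\begin{equation}\label{sand}
1-\TV(\P_0,\Q)\le R_n\le\inf_u\{\P_0(\hat p>u)+\Q(\hat p\le u)\}.
\end{equation}
The first inequality is the Bayes lower bound. For the second, note that the exponent in \eqref{model} is supermodular, so increasing functions of $G$ are positively correlated \cite{FKG}. Hence $\P_h(\hat p\le u)$ is nonincreasing in each $h_i$, and its supremum over the alternative is attained at $h=A\one_S$.

The ratio $d\bar\P/d\P_0$ is increasing in $\hat p$. So \eqref{sand} and the Neyman--Pearson lemma show that
\begin{equation}\label{red}
\TV(\Q,\bar\P)\to0\quad\Longrightarrow\quad R_n=\inf_u\{\P_0(\hat p>u)+\bar\P(\hat p\le u)\}+o(1).
\end{equation}
To verify the hypothesis of \eqref{red} we compare first the conditional laws given $\phi$, and then the laws of $\phi$.

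\subsection{The conditional laws}
By symmetry the law of $\phi$ under $\P_{A\one_S}$ does not depend on $S$. So the conditional law $\Q^\phi$ is the average of the $\P^\phi_{A\one_S}$.

\begin{lem}\label{mix}
Suppose $e_n\to0$, and if $b<1/2$ suppose also $\limsup A/A_*<1$. Then $\TV(\Q^\phi,\bar\P^\phi)\to0$ uniformly for $\phi$ near $p_*$. In the exceptional case, $d\Q^\phi/d\bar\P^\phi$ has a uniformly bounded second moment under $\bar\P^\phi$.
\end{lem}

\begin{proof}
Take expectations under $\bar\P^\phi$, and write $\nu=\sigma(p)\sqrt nA$, now a scalar. The likelihood ratio $L$ is the average of
\[
L_S=e^{\nu\sum_SZ_i}\big/\E e^{\nu\sum_SZ_i}.
\]
For independent uniform $S,S'$, the overlap $k=|S\cap S'|$ satisfies $\E e^{\alpha k}\le\exp\{\frac{s^2}n(e^\alpha-1)\}$, by comparison with sampling with replacement \cite[Theorem 4]{Ho}.

Let $b\ge1/2$, so that $\nu=O(1)$. By \eqref{lap}, $\E L_SL_{S'}=\exp\{\nu^2(k-s^2/n)+O(e_n)\}$. Therefore
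\[
\log\E L^2\le\frac{s^2}n(e^{\nu^2}-1-\nu^2)+O(e_n)=O(e_n^2+e_n),
\]
which proves both claims for $b\ge1/2$.

Let $b<1/2$. For $\phi$ near $p_*$ we have $\nu^2\le2r\log n$ for a fixed $r<\rho(b)\le(1-\sqrt b)^2$. Put $\lambda_0=\sqrt{2\log n}$, and let $\tilde L$ be the average of $\tilde L_S=L_S1\{\max_SZ_i\le\lambda_0\}$. A Chernoff bound from \eqref{lap} gives
\[
1-\E\tilde L=\P^\phi_{A\one_S}\big(\max_SZ_i>\lambda_0\big)\le Cse^{-(\lambda_0-\nu)^2/2}\le Cn^{b-(1-\sqrt r)^2}\to0.
\]
For $i\in S\cap S'$ use $1\{Z_i\le\lambda_0\}\le e^{\lambda(\lambda_0-Z_i)}$ with $\lambda=(2\nu-\lambda_0)_+$, and drop the other indicators. Since $s^2\nu^2/n\to0$, \eqref{lap} gives
\[
\E\tilde L_S\tilde L_{S'}\le e^{\alpha k+o(1)},\qquad\alpha=\tfrac12(2\nu-\lambda)^2-\nu^2+\lambda\lambda_0.
\]
If $2\nu\le\lambda_0$, then $e^\alpha=e^{\nu^2}\le n^{2\min(r,1/4)}$. Otherwise $\alpha=\lambda_0^2/2-(\lambda_0-\nu)^2$, so $e^\alpha\le n^{1-2(1-\sqrt r)^2}$. In both cases $r<\rho(b)$ implies $s^2e^\alpha/n\to0$. Hence $\E\tilde L^2\le1+o(1)$, and $\E|L-1|\to0$.
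\end{proof}

\subsection{The law of the auxiliary variable}\label{S32}
Let $f_0,\bar f,f_1$ be the densities of $\phi$ under $\P_0,\bar\P,\Q$. By Lemma \ref{deg}(a), integrated along the tilt, and by \eqref{lap}, on $J$ we have
\begin{align}
\bar f/f_0&\propto\E_0^\phi e^{sA\bar d}=\exp\{nsA(p+O(n^{-1/2}))\},\label{r1}\\
f_1/\bar f&\propto\bar\E^\phi e^{A\sum_S(d_i-\bar d)}=\exp\{\tfrac12\sigma^2(p)(n-s)sA^2+O(e_n)\}.\label{r2}
\end{align}
Note that $nsA^2=O(\sqrt n)$. By Lemma \ref{den}(a), on each interval of $J$ the three densities are therefore proportional to
\begin{equation}\label{shape}
\exp\{\Lambda_n(\phi)+ny_np(\phi)+r_n(\phi)+O(e_n)\},\qquad|r_n'|\le C\sqrt n.
\end{equation}
Here $y_n=0$ for $f_0$ and $y_n=sA$ otherwise, and the term $O(e_n)$ is needed only for $f_1$.

We leave the critical case of \eqref{spin} to Section \ref{S34}. Let $J_*$ be the interval of $J$ containing $p_*$, and define
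\[
\omega_n=\begin{cases}n^{-1}\sqrt{2/|\ell''(p_*)|},&\ell''(p_*)<0,\\ 2(144\alpha_1^2\alpha_4)^{-1/6}n^{-2/3},&\ell''(p_*)=0,\end{cases}
\qquad\varpi_n^2=\omega_n^2+\frac1N.
\]
We claim that $\Lambda_n'$ has a zero $\phi_n\to p_*$ such that
\begin{equation}\label{quad}
\Lambda_n(\phi_n+\varpi_nu)-\Lambda_n(\phi_n)\ \text{ tends to }-u^2/2,\text{ and is at most }-cu^2\text{ on }J_*.
\end{equation}
To see this, use
\[
\Lambda_n'=N\ell'(p)+n\ell_1'(p)p',\qquad\Lambda_n''=\frac{N\ell''(p)}{1-\ell''(p)}+O(n).
\]
If $\ell''(p_*)<0$ the claim is immediate, with $\phi_n=p_*+O(1/n)$. At criticality write $x=\phi-p_c$. There is a zero at $x_n\sim-(12\alpha_1/(\alpha_4n))^{1/3}$, and $\Lambda_n''=-\frac14\alpha_4n^2x^2(1+O(x))+O(n)$. As $\varpi_n\ll|x_n|$, this gives the limit in \eqref{quad}. The average of $x^2$ over any interval with endpoint $x_n$ is at least $x_n^2/4$. Hence $\Lambda_n'(\phi)/(\phi-\phi_n)\le-cn^{4/3}$ on $J_*$, which gives the upper bound.

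Suppose now that $nsA\omega_n\to z<\infty$ and $e_n\to0$. In both cases $\sqrt n\varpi_n\to0$ and $\varpi_n^2p'(\phi_n)\sim\omega_n^2$. Let $v=\lim\varpi_n^2/\omega_n^2$. By \eqref{shape}, \eqref{quad} and dominated convergence, conditionally on $\phi\in J_*$ we have, in total variation,
\begin{equation}\label{clt}
\frac{\phi-\phi_n}{\omega_n}\to\mathcal N(0,v)\text{ under }\P_0,\qquad
\frac{\phi-\phi_n}{\omega_n}\to\mathcal N(z,v)\text{ under }\bar\P\text{ and }\Q.
\end{equation}
In the exceptional case this still holds for $\P_0$ and $\bar\P$, while under $\Q$ the rescaled conditional density is at most $Ce^{-cu^2}$.

\subsection{Proof of the remaining parts of Theorems \ref{T1}, \ref{T2} and \ref{T3}}\label{S33}
Suppose first that $\phi\in J_*$ with probability tending to $1$ under $\P_0$, $\bar\P$ and $\Q$. By Lemma \ref{loc} this holds in $\Theta_1\cup\Theta_3$. The variable $(\phi-\hat p)/\omega_n$ is centered Gaussian, independent of $\hat p$, with variance tending to $v-1$. Dividing characteristic functions in \eqref{clt}, we see that $U_n:=(\hat p-\phi_n)/\omega_n$ converges in law to $\mathcal N(0,1)$ under $\P_0$ and to $\mathcal N(z,1)$ under $\bar\P$.

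Outside the exceptional case, Lemma \ref{mix} and \eqref{clt} give $\TV(\Q,\bar\P)\to0$. Then \eqref{red} yields
\[
R_n\to2\Phi(-z/2),\qquad z=\lim nsA\omega_n.
\]
In part (b) of the theorems $z=0$; at criticality this is where $b<1/6$ is used. In part (c), substituting $\omega_n$ gives the stated limits. Lemma \ref{mix} applies in Theorem \ref{T3}(c) because there $A=O(n^{-1/2})$.

In the exceptional case, the last sentences of Lemma \ref{mix} and Section \ref{S32} show that $\Q$ is contiguous to $\bar\P$. Also $d\bar\P/d\P_0\le Ce^{C|U_n|}$, and $U_n$ is tight under $\bar\P$, so $\bar\P$ is contiguous to $\P_0$. By \eqref{sand}, $\liminf R_n>0$. This proves Theorems \ref{T1} and \ref{T3}.

Now consider $\Theta_2$. The analysis of Section \ref{S32} applies at both $p_-$ and $p_+$. It shows that each $f\in\{f_0,\bar f,f_1\}$ gives mass $f(p_\pm)e^{O(\log n)}$ to the interval $J_\pm$ around $p_\pm$. By Lemma \ref{den}(b), \eqref{r1} and \eqref{r2},
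\[
\log\frac{\int_{J_+}f}{\int_{J_-}f}=n(p_+-p_-)(y_n-y_*)+o(n).
\]
Granting $y_*>0$, we get $\hat p\to p_-$ under the null. If $sA\to y<y_*$, all three laws concentrate on $J_-=J_*$, and the argument above proves (b) and (c). If $y>y_*$, then $\hat p\to p_+$ under $\Q$, and \eqref{sand} proves (d).

It remains to check that $y_*>0$. Put $D=\theta(p_+^m-p_-^m)>0$ and $k(u)=\theta u^m\cdot\frac{1-u}u$. The ratio $(1-u)/u$ is decreasing and is less than $1/(m-1)$ at $p_+$. Together with $\Gamma(p_\pm)\le1$, this gives
\[
k(p_+)-k(p_-)\le\frac D{m-1},\qquad k(p_\pm)\le\frac1{2m(m-1)}.
\]
We compare the three terms of $\ell_1$ at $p_+$ with their values at $p_-$. The first is smaller by $[\binom\zeta2-1]D$. The second is an increasing, $\frac12$-Lipschitz function of $\gamma=w_Hk\in[0,1/2]$, so it is larger by at most $mD/2$. The third equals $3T_H^2k(u)^2(1-u)/u$, so it is larger by at most
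\[
\frac{3T_H^2D}{m(m-1)^3}\le\frac{mD}{12(m-1)}\le\frac D6.
\]
Since $\binom\zeta2\ge\max(m,3)$, we have $\binom\zeta2-1>\frac m2+\frac16$. Thus $\ell_1(p_+)<\ell_1(p_-)$. \qed

\subsection{Proof of Theorem \ref{T4}}\label{S34}
Since $\sum_id_i^2=N(K_{1,2},G)+\sum_id_i$, the model \eqref{spin} is \eqref{model} with $H=K_{1,2}$ and parameters
\[
2\theta+\frac{2\theta}{n-1},\qquad\beta_i-2\theta+\frac{2\theta}{n-1}.
\]
In the variable $2u-1$, the equation $\ell'(u)=0$ is the equation defining $t$. The maximizer is $p_*=(1+t)/2$, except that in case (ii) there are two maximizers $(1\pm t)/2$, and we then let $p_*=p_+$. Substitution gives the stated $A_*$ and $\ell''(p_*)$. Case (i) is thus covered by the proof of Theorem \ref{T1}.

In case (ii), $\sigma(p_-)=\sigma(p_+)$. So the test of Section \ref{S23} works once the rule involving $\hat p$ is changed to rejection when $\hat p\notin J$. By complementation symmetry, $\P_0(\phi\in J_\pm)\to1/2$. By \eqref{r1} and \eqref{r2}, both $\bar f$ and $f_1$ are proportional on $J$ to $f_0e^{nsA(p+o(1))}$. As $nsA\to\infty$, both concentrate on $J_+$. We now argue as in Section \ref{S33}, conditioning on $\hat p>1/2$ under the null. The only change is that $\P_0(U_n>u)\to\frac12\Phi(-u)$. This gives the stated limit, which equals $1/2$ when $y=0$.

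In case (iii), the modified $\ell_1$ is a function of $u(1-u)$, so $\ell_1'(1/2)=0$. Put $u=2\sqrt n(\phi-\frac12)$. Up to an additive constant, the exponent in \eqref{shape} lies between $-C(1+u^4)$ and $C-cu^4$. Hence $u$ is tight under $\bar\P$ and $\Q$. Since $nsA^2=o(\sqrt n)$, \eqref{r2} shows that $\log(f_1/\bar f)$ is constant up to $o(1)$ for bounded $u$. So $\int|f_1-\bar f|\to0$, and Lemma \ref{mix} gives $\TV(\Q,\bar\P)\to0$.

Under the null, $2\sqrt n(\hat p-\frac12)$ converges in law to the density $g_0$, by the critical limit theorem of \cite{MX}. Its law under $\bar\P$ is tight, and is the exponential tilt of the null law with a parameter tending to $y/2$. It therefore converges to $g_y$, and \eqref{red} completes the proof. \qed

\section{Proofs of Auxiliary Variable Lemmas}\label{S4}

The arguments of this section are valid also for $\theta=0$. A scalar subtracted from a matrix is subtracted from each entry.

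\subsection{Proof of Lemma \ref{loc}}
We use two results of Chatterjee and Diaconis \cite[Theorems 3.2 and 4.1]{CD}. First, let $\mathcal T$ be a bounded continuous functional on graphon space. A graph with p.m.f.\ proportional to $e^{n^2\mathcal T}$ lies within any fixed cut distance of the maximizers of $\mathcal T(W)-\frac12\int I(W)$, except with probability $e^{-cn^2}$. Second, if $\mathcal T(W)=\theta\,t(H,W)+\beta_0\int W$, where $t(H,W)$ is the homomorphism density and $\theta\ge0$, these maximizers are the constants in $\M$.

The exponent of $\P_h$ differs from $n^2\mathcal T$ by $O(n+n^2\|h\|_\infty)=o(n^2)$. This proves Lemma \ref{loc}. \qed

\medskip
We also record a conditional version. For $p_\circ\in\M$, subtracting $\frac14(\int W-p_\circ)^2$ from $\mathcal T$ leaves $p_\circ$ as the only maximizer. The exponent of $\P_h^\phi$ differs from $n^2$ times this new functional by $o(n^2)+O(n^2|\phi-p_\circ|)$. Moreover $\|X\|_\op^4\le\mathrm{tr}X^4\le4n^4\|X\|_\square$ for symmetric $X$ with entries in $[-1,1]$. So for each $\varepsilon>0$, if $J$ is small enough and $\|h\|_\infty\to0$,
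\begin{equation}\label{crude}
\P_h^\phi(\|G-p\|_\op>\varepsilon n)\le e^{-cn^2}.
\end{equation}

\subsection{Proof of Lemma \ref{deg}}
We work under $\P=\P_h^\phi\propto e^{\F}$, and put $q=1-p$. For a pair $e$, let $\partial_eY$ be the change in $Y(G)$ when $G_e$ goes from $0$ to $1$. With $\psi(x)=e^x/(1+e^x)$, define
\[
\Psi_e=\psi(\partial_e\F),\qquad\eta_e=G_e-\Psi_e,\qquad U_e=\Psi_e-p,\qquad\Delta_e=\partial_e\F-\log(p/q).
\]
As matrices, we give $U$ and $\Delta$ zero diagonal, and set $\Psi=p+U$ and $\eta=G-\Psi$. Since $\Psi_e$ is the conditional mean of $G_e$ given all other pairs,
\begin{equation}\label{ibp}
\E[\eta_eY]=\E[\Psi_e(1-\Psi_e)\partial_eY].
\end{equation}
For $e\ne f$, the quantity $\partial_e\partial_f\F$ is $O(n^{-1})$ if $e,f$ meet, and $O(n^{-2})$ otherwise. As in \cite[Section 2]{XM}, this implies that for real $a_e$,
\begin{equation}\label{conc}
\P\Big(\Big|\sum_ea_e\eta_e\Big|>x\Big)\le2e^{-cx^2/\sum a_e^2}.
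\end{equation}
Indeed, \cite[Theorem 1.5]{Ch}, applied to one step of the Gibbs sampler, bounds the left side by $2e^{-x^2/(2V)}$ for any deterministic upper bound $V$ on $\frac12\sum_e|a_e|\,|\partial_e\sum_fa_f\eta_f|$. The symmetric matrix $(\max_G|\partial_e\partial_f\F|)_{e,f}$ has bounded row sums, so one may take $V=C\sum a_e^2$.

For a symmetric matrix $W$ let
\[
t_{ij}(W)=\sum_{(v,v')}n^{2-\zeta}\sum_{\substack{\iota:V(H)\to[n]\\ \iota(v)=i,\ \iota(v')=j}}\ \prod_{xx'\in E(H)\setminus\{vv'\}}W_{\iota(x)\iota(x')},
\]
where $(v,v')$ runs over the $2m$ oriented edges of $H$. We call $v,v'$ the roots. The equation defining $p$ gives, for $i\ne j$,
\begin{equation}\label{field}
\Delta_{ij}=\theta[t_{ij}(G)-t_{ij}(p)]-(\hat p-p)+h_i+h_j+O(1/n).
\end{equation}

We will repeatedly use the following \emph{counting bound}. Attach matrices to the edges, and vectors to the vertices, of a simple graph, all with entries in $[-1,1]$. Suppose one of the matrices has operator norm at most $\kappa n$. Map one vertex to $j$, and average the product of all the weights over the images of the other vertices. Then the result has root mean square in $j$ at most $\kappa$.

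To prove it, freeze all vertices other than the distinguished one and the two ends of the special edge. What remains is a bilinear form in the special matrix, or a coordinate of that matrix applied to a vector, and the bound is clear in both cases. Then average over the frozen vertices.

Write $|W|_2=(n^{-2}\sum_{i,j}W_{ij}^2)^{1/2}$. Each edge in the definition of $t_{ij}$ misses one of the roots, whose image we can hold fixed. Changing one edge at a time, we get for matrices with entries in $[0,1]$
\begin{equation}\label{count}
|t(W)-t(W')|_2\le C\|W-W'\|_\op/n.
\end{equation}

\subsubsection{The law of one row}
Let $\xi=(G_{1j})_{j\ge2}$, with average $\bar\xi$, and let $G'$ be the graph on the other vertices. Put
\[
\kappa=\|G'-p\|_\op/n,\qquad B=\sqrt n(\kappa+\delta)\ge1.
\]
Let $\pi$ be the product Bernoulli$(p)$ law of $\xi$. For a function $Y$ of $\xi$, which may depend on $G'$, set $|\nabla Y|^2=\max_\xi\sum_j(\partial_{1j}Y)^2$.

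\begin{lem}\label{row}
For all such $Y$ and all $x>0$, we have $\P\big(|Y-\E_\pi Y|>x|\nabla Y|\ \big|\ G'\big)\le e^{CB^2-cx^2}$.
\end{lem}

\begin{proof}
Let $g(u)=\theta\sum_{v}u^{\deg v}p^{m-\deg v}$ and $\tilde g(u)=g(u)-g(p)-g'(p)(u-p)$. In $t_{1j}(G)$, replace $G$ by $p$ on each edge of $H$ that avoids the root sent to $1$. Maps that use the vertex $1$ twice contribute $O(1/n)$. The counting bound gives, for every $\xi$,
\begin{equation}\label{rowf}
\sum_{j\ge2}\big(\theta t_{1j}(G)-g'(\bar\xi)\big)^2\le CB^2.
\end{equation}
Also $|\hat p-p|\le C(\kappa+1/n)$. By \eqref{field}, the conditional density of $\xi$ with respect to $\pi$ is therefore proportional to $e^{(n-1)\tilde g(\bar\xi)+Y_0(\xi)}$, where $|\nabla Y_0|\le CB$ and $\E_\pi Y_0=0$. The normalizing constant is at least $1$, by $\tilde g\ge0$ and Jensen's inequality.

Let $I_p(u)=u\log\frac up+(1-u)\log\frac{1-u}q$. If $p\in\M$ and $u\ne p$, then
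\[
\tilde g(u)\le2\theta\big[u^m-p^m-mp^{m-1}(u-p)\big]\le I_p(u).
\]
The second inequality is $\ell(u)\le\ell(p)$. The first follows from $u^kp^{m-k}\le\frac kmu^m+(1-\frac km)p^m$, and is strict for $\theta>0$ because some vertex of $H$ has degree strictly between $0$ and $m$. The ratio $\tilde g(u)/I_p(u)$ extends continuously to $(u,p)\in[0,1]\times(0,1)$, with value $\gamma(p)$ at $u=p$. By compactness, for small $J$ there is $c_0>0$ such that $(1+c_0)\tilde g\le(1-c_0)I_p$. The Chernoff bound $\pi((n-1)I_p(\bar\xi)>x)\le2e^{-x}$ then shows that
\[
\E_\pi e^{(1+c_0)(n-1)\tilde g(\bar\xi)}\le C.
\]
Under the product law, $\pi(|Y-\E_\pi Y|>x|\nabla Y|)\le2e^{-x^2/2}$ for every $Y$ \cite[Theorem 6.7]{BLM}. In particular $\E_\pi e^{rY_0}\le e^{C_rB^2}$ for each $r$. H\"older's inequality, applied to $e^{(n-1)\tilde g}$, $e^{Y_0}$ and the indicator of the event, finishes the proof.
\end{proof}

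\subsubsection{The operator norm}

\begin{lem}\label{opn}
If $J$ is small enough, then $\P(\|G-p\|_\op>Cn\delta)\le e^{-cn}$.
\end{lem}

\begin{proof}
Fix a small $\varepsilon>0$; the constants $C$ below do not depend on it. With probability at least $1-e^{-cn}$,
\[
\|G-p\|_\op\le\varepsilon n,\quad\max_i|d_i/n-p|\le C\varepsilon,\quad\max_i\Big|\sum_j\eta_{ij}\Big|\le\varepsilon n,\quad\|\eta\|_\op\le C\sqrt n.
\]
The first bound is \eqref{crude}, and the second follows from it and Lemma \ref{row} with $Y=\bar\xi$. The last two follow from \eqref{conc}, using a $\frac14$-net of the unit sphere for the last. We work on this event.

Let $U_i=\frac1n\sum_jU_{ij}$ and $\bar U=\frac1n\sum_iU_i$. Then $\max_i|U_i|\le C\varepsilon$, and $|U|_2\le C\varepsilon$ by \eqref{field} and \eqref{count}. Write $O_2(x)$ for a matrix with $|\cdot|_2\le Cx$. Applying \eqref{count} to $G$ and $\Psi$ gives
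\[
\Delta=\theta[t(p+U)-t(p)]-\bar U+O_2(\delta).
\]
Expand $t(p+U)$ according to the set $F$ of edges which carry a factor $U$. Suppose $|F|\ge2$. If $F$ is a star at one root, the term is a multiple of $U_i^{|F|}$ or $U_j^{|F|}$, and is $O_2(\varepsilon|U|_2)$. Otherwise $F$ contains two edges with no common root. Bound the other factors by $1$ and apply Cauchy--Schwarz to these two. The two resulting factors do not depend on a common root, so the term is $O_2(|U|_2^2)$.

Collecting the terms with $|F|=1$, we get $\Delta=\mathcal LU+O_2(\varepsilon|U|_2+\delta)$, where
\[
(\mathcal LU)_{ij}=\frac{\gamma(p)}{pq}(U_i+U_j-2\bar U)+\big[2\theta m(m-1)p^{m-2}-1\big]\bar U.
\]
The entries of $\mathcal LU$ are $O(\varepsilon)$, and $\psi',\psi''$ are bounded. Hence
\[
U-pq\,\mathcal LU=O_2(\varepsilon|U|_2+\delta).
\]
The symmetric matrices split orthogonally into constants, matrices $(x_i+x_j)$ with $\sum x_i=0$, and matrices with zero row sums. On these spaces $\mathrm{Id}-pq\mathcal L$ has eigenvalues $pq(1-\ell''(p))$, $1-\gamma(p)$ and $1$, all bounded away from zero. So $|U|_2\le C(\varepsilon|U|_2+\delta)$. Choosing $\varepsilon$ small gives $|U|_2\le C\delta$. Finally, $\|G-p\|_\op\le n|U|_2+\|\eta\|_\op$.
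\end{proof}

\subsubsection{Proof of part (a)}
By Lemma \ref{opn}, $B\le C\sqrt n\delta$ except with exponentially small probability. Lemma \ref{row} with $Y=\bar\xi$ then gives (a).

In the same way, Lemma \ref{row} and (a) show that $\frac1n\sum_kG_{1k}G_{2k}=p^2+O_{L^r}(\delta)$. If we replace $G$ by $p$ on the edges avoiding both roots, $t_{12}(G)$ changes by $O(\|G-p\|_\op/n)$ and becomes a polynomial in this quantity, $d_1/n$ and $d_2/n$. Thus for every pair $e$ and every $r$,
\begin{equation}\label{mom}
\|\Delta_e\|_{L^r}+\|U_e\|_{L^r}\le C_r\delta.
\end{equation}

\subsubsection{Proof of part (b)}
Let $Y=\sum_{j\ge2}(\theta t_{1j}(G)-g'(\bar\xi))$. Up to $O(1/n)$, the difference $\partial_{1k}\sum_jt_{1j}(G)$ is a sum, over ordered pairs of distinct edges $vv',vv''$ of $H$, of the density of $H\setminus\{vv',vv''\}$ with $v\mapsto1$ and $v''\mapsto k$. The replacement used for \eqref{rowf} turns $\theta$ times this sum into $g''(\bar\xi)$. Hence $|\nabla Y|\le CB$, and Lemma \ref{row} gives $\|Y-\E_\pi Y\|_{L^2}\le Cn\delta^2$. Further,
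\[
\E_\pi Y=n\theta\sum_v\deg(v)\,p^{\deg v-1}\,t(H-v,G')-ng'(p)+O(1).
\]
Replacing $G'$ by $G$ here costs $O(1)$, and the result no longer depends on which vertex was removed.

Let $D_i=\sum_{j\ne i}\eta_{ij}$. We have $\Psi_{1j}=p+pq\Delta_{1j}+O(\Delta_{1j}^2)$ and $pq\,g''(p)=\gamma(p)$. Summing \eqref{field} over $j$, and using (a) and \eqref{mom}, we obtain
\[
D_i=(1-\gamma(p))d_i+M(G)+c_i+O_{L^2}(n\delta^2),
\]
where $c_i$ is deterministic and $M(G)$ does not depend on $i$. On the other hand, \eqref{ibp} and \eqref{mom} give $\E D_i=0$ and
\[
\E[(D_1-D_2)(d_1-d_2)]=2npq+O(n\delta).
\]
So $V=\mathrm{Var}(d_1-d_2)$ satisfies $(1-\gamma(p))V=2npq+O(n\delta+n\delta^2\sqrt V)$. This forces $V=O(n)$, and then
\begin{equation}\label{var}
\mathrm{Var}(d_1-d_2)=2n\sigma^2(p)\big(1+O(\sqrt n\delta^2)\big).
\end{equation}

Now replace $(h_1,h_2)$ by $(\frac{h_1+h_2}2+u,\frac{h_1+h_2}2-u)$. At $u=0$ the mean of $d_1-d_2$ is zero by symmetry. Its derivative in $u$ is the variance in \eqref{var}. Integrating from $0$ to $(h_1-h_2)/2$ proves (b). \qed

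\subsection{Proof of Lemma \ref{den}}
Here $h=(y/n)\one$ and $\delta=n^{-1/2}$, so the vertices are exchangeable. We write $\simeq$ for equality up to $O(n^{-3/2})$. Set $X_e=G_e-p$, $X_F=\prod_{e\in F}X_e$ and $V_e=\Psi_e(1-\Psi_e)$. We also use the functions
\[
v=pq,\qquad a=\theta w_Hp^{m-2},\qquad\tau=6\theta T_Hp^{m-3},\qquad\gamma=av
\]
of $p$, on which a prime denotes the derivative in $p$. By \eqref{ibp},
\begin{equation}\label{ibp2}
\E[X_eY]=\E[U_eY+V_e\partial_eY].
\end{equation}
In particular, by \eqref{mom}, a monomial in $X$ in which some pair occurs exactly once has mean $O(n^{-1/2})$.

Expanding $G=p+X$ gives
\begin{equation}\label{exp}
\Delta_{12}=\Delta_0+\sum_Fc_F\bar X_F.
\end{equation}
Here $\Delta_0=O(1/n)$ is deterministic and $c_F=O(1)$. The sum is over finitely many types of nonempty edge sets $F$, with roots $1,2$ and without the edge $12$. The term $\bar X_F$ is the average of $X_F$ over injective placements of the other vertices of $F$, which we call free. Up to $O(1/n)$, a single edge at a given root has coefficient $a$, and the path of length two joining the roots has coefficient $\tau$. The coefficients of all single edges add up to $\Gamma(p)/v-1+O(1/n)$.

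\subsubsection{Moments of edge sets}
Let $F$ contain distinct pairs $e,f,g$. Three uses of \eqref{ibp2}, with \eqref{mom} and $\partial_fU_e=O(1/n)$, give
\[
\E X_F\simeq\E\big[V_eV_fV_g(\partial_e\partial_f\partial_g\F)X_{F\setminus\{e,f,g\}}\big].
\]
The third difference is $O(n^{-2})$ unless $e,f,g$ form a triangle, in which case it is $O(1/n)$ and has mean $\simeq\tau/n$. Hence
\begin{equation}\label{tri}
c_\triangle:=\E X_{12}X_{23}X_{13}\simeq\tau v^3/n,\qquad\E X_F\simeq0\ \text{ if }|F|\ge3\text{ and }F\text{ is not a triangle}.
\end{equation}

Next let $c_\parallel=\E X_{12}X_{34}=\E U_{12}X_{34}$. The remainder $Q=U_{12}-v\Delta_{12}$ is $O(\Delta_{12}^2)$, and $\partial_{34}Q=O(n^{-2})$. So \eqref{ibp2} gives $\E QX_{34}\simeq0$, and $c_\parallel\simeq v\E\Delta_{12}X_{34}$. Insert \eqref{exp}. A proportion $O(1/n)$ of the placements meet $\{3,4\}$, and a proportion $O(n^{-2})$ contain the pair $34$. These placements and $\Delta_0$ therefore contribute $O(n^{-3/2})$. Among the others only single edges matter, by \eqref{tri}. Thus $c_\parallel\simeq(\Gamma(p)-v)c_\parallel$. Since $1-\Gamma(p)+v=v(1-\ell''(p))\ge c$, we get $c_\parallel\simeq0$.

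Finally let $c_\wedge=\E X_{12}X_{13}$. Expanding the square gives
\[
\E(d_1-d_2)^2=2nv+2n^2(c_\wedge-c_\parallel)+O(\sqrt n).
\]
Comparing with \eqref{var},
\begin{equation}\label{cherry}
c_\wedge\simeq\frac{v\gamma}{(1-\gamma)n}.
\end{equation}

\subsubsection{Proof of part (a)}
Let $c_1=\E X_{12}$. The Gaussian form of $\phi$ given $G$ implies
\[
(\log f)'=N(\E\hat p-\phi)=N\ell'(p)+Nc_1.
\]
So it suffices to show
\begin{equation}\label{goal}
(1-\ell''(p))\,c_1\simeq\tfrac2n\,(\ell_1'(p)+y).
\end{equation}
We take $\theta'=\beta'=0$. In general these parameters add $\frac2n(\theta'mp^{m-1}+\beta')$ to $\E\Delta_{12}$ below, which matches the change in $\ell_1$.

By \eqref{mom} and Taylor's formula, $c_1=\E U_{12}\simeq v\E\Delta_{12}+\frac12vv'\E\Delta_{12}^2$. The number of injective maps of $V(H)$ with both roots fixed is $n^{\zeta-2}\{1-[\binom\zeta2-1]/n+O(n^{-2})\}$. Each of the $w_H/2$ adjacent pairs of edges of $H$ avoids $2(m-2)$ oriented edges, and each triangle avoids $2(m-3)$. The moment estimates above therefore give
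\[
\E\Delta_{12}\simeq\Big(\frac{\Gamma(p)}v-1\Big)c_1+\frac2n\Big\{y-\Big[\binom\zeta2-1\Big]\theta mp^{m-1}\Big\}+a'c_\wedge+\frac{\tau'}3c_\triangle.
\]

To compute $\E\Delta_{12}^2$, square \eqref{exp}. The terms containing $\Delta_0$ are $O(n^{-3/2})$. We sort the pairs of placements by their common free vertices.
\begin{itemize}
\item If there are none, the two edge sets are disjoint and their union is not a triangle. Only two single edges at the same root contribute, giving $2a^2c_\wedge$.
\item A proportion $O(1/n)$ have exactly one. These matter only if no pair occurs exactly once, that is, if the two edge sets coincide and have one free vertex. They give $(2a^2v+\tau^2v^2)/n$.
\item A proportion $O(n^{-2})$ have two or more.
\end{itemize}
With \eqref{cherry} this yields $\E\Delta_{12}^2\simeq\frac1n\big[\frac{2a\gamma}{1-\gamma}+\tau^2v^2\big]$. Combining these estimates,
\[
(1-\ell''(p))c_1\simeq\frac2n\Big\{y-\Big[\binom\zeta2-1\Big]\theta mp^{m-1}+\frac{\gamma(a'v+av')}{2(1-\gamma)}+\frac{\tau\tau'v^3}6+\frac{\tau^2v^2v'}4\Big\}.
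\]
The last term in the definition of $\ell_1$ is $\tau^2v^3/12$, so this is \eqref{goal}.

\subsubsection{Proof of part (b)}
Let $p\in\{p_-,p_+\}$, and let $\E_p$ denote expectation under the Erd\H os--R\'enyi law $G(n,p)$. For $x\in[0,1]$ define
\[
K_n(x)=\frac1n\log\E_p\exp\Big\{x\theta\big[n^{2-\zeta}N(H,G)-2Np^m-2Nmp^{m-1}(\hat p-p)\big]-\frac N2(\hat p-p)^2\Big\}.
\]
Since $\ell'(p)=0$, we have $f_0(p)=C_ne^{N\ell(p)+nK_n(1)}$, with the same $C_n$ for both choices of $p$. As $\ell(p_-)=\ell(p_+)$, it suffices to show that $K_n(1)\to\ell_1(p)$.

The tilted measure at $x$ is $\P_0^\phi$ with $\phi=p$, for a model with interaction parameter $x\theta$. The function $\ell$ of that model equals $x\ell-(1-x)I_p$ up to a constant, so it still has a global maximum at $p$. Hence the moment estimates above apply for each fixed $x$, with $x\gamma$ and $x\tau$ in place of $\gamma$ and $\tau$. In $K_n'(x)$ the terms linear in $X$ cancel up to $o(1)$, leaving
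\begin{align*}
K_n'(x)&=-\Big[\binom\zeta2-1\Big]\theta p^m+\frac{na}2c_\wedge+\frac{n\tau}6c_\triangle+o(1)\\
&\to-\Big[\binom\zeta2-1\Big]\theta p^m+\frac{x\gamma^2}{2(1-x\gamma)}+\frac{x\tau^2v^3}6.
\end{align*}
By convexity $K_n'(0)\le K_n'(x)\le K_n'(1)$, so the convergence is bounded. The integral of the limit over $[0,1]$ is $\ell_1(p)$. Finally $-1/(2n)\le K_n(0)\le0$ by Jensen's inequality. \qed

\end{document}
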